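\documentclass[reprint,nofootinbib,amssymb,aps,pra]{revtex4-2}
\usepackage{amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The weight threshold of Pauli-based computation is four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pauli-based computation (PBC) adaptively measures independent, pairwise commuting Pauli operators on a product of magic states. Peres and Galv\~ao showed that a one-way computation on $t$ qubits with depth $d$ has a PBC with average measurement weight at most $3t/4+1/2$, and a different one with depth $d$. They asked whether constant weight is possible without giving up commutativity. We answer this question with a sharp threshold. Weight four suffices: it allows exact simulation in depth $d+2$ with $O(t^2/\log t)$ magic states, and simulation of any Clifford+$T$ circuit with a number of magic states linear in its size. In contrast, every PBC of weight at most three can be sampled classically in polynomial time, however adaptive it is. For intermediate weights, we give a trade-off with the number of qubits that is optimal for a natural class of compilations. Finally, we improve the known bounds without adding any qubits. Average weight $7t/16+O(\sqrt t)$ is achievable at depth $d$, and $3t/8+O(\sqrt t)$ at depth at most $d+\sqrt t$.
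\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many fault-tolerant architectures offer two logical primitives: preparing magic states and measuring Pauli operators. Pauli-based computation (PBC), introduced by Bravyi, Smith, and Smolin~\cite{BSS}, uses nothing else. It further requires the measured operators to be independent and to commute, so there are never more measurements than qubits. Despite these restrictions, a PBC on $t$ qubits can sample the output of any Clifford+$T$ circuit with $t$ $T$ gates.

The drawback is that a single measurement may involve all of the qubits. The weight of a measurement equals the number of \textsc{cnot} gates in its standard implementation~\cite{PG23}, and Peres and Galv\~ao~\cite{PG} therefore studied how small it can be made. Starting from a one-way computation of depth $d$ on a $t$-qubit graph state, they obtained three PBCs. The first has average weight $\bar w\le 3t/4+1/2$. The second has depth $d$, but no general weight bound below $t$. The third has depth at most $2d-1$, with weight bounds that grow to $t$ layer by layer. They also showed that weight two is universal if the measurements need not commute. They left open whether constant weight is possible with commuting measurements, no more numerous than the qubits.

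More recently, a normal form for PBC has clarified its adaptive structure, established its duality with one-way computation, and led to better compilers~\cite{NF}. To our knowledge, however, the bound $3t/4+1/2$ has not been improved and the constant-weight question has not been settled. Here we do both.

\subsection*{Outline and summary of the main contributions}

Section~\ref{sec:background} fixes the two models that we use. In Sec.~\ref{sec:constant}, we show that weight four is universal and costs only two additional layers (Theorem~\ref{thm:four} and Corollary~\ref{cor:circuits}). We then give an efficient classical sampler for every PBC of weight at most three (Theorem~\ref{thm:three}). Four is thus the smallest universal weight unless $\mathsf{BPP}=\mathsf{BQP}$. Constant weight is paid for with additional magic states, and Proposition~\ref{prop:lower} shows that our count is optimal, up to a constant factor, among compilations that reproduce the resource state.

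Section~\ref{sec:tqubits} returns to the setting of Ref.~\cite{PG}, where exactly $t$ qubits are available. Theorem~\ref{thm:tqubits} halves the leading term of the weight bound. It also shows that the earlier weight bound can be beaten at depth $d$, for every $t\ge4$. Section~\ref{sec:related} relates our techniques to earlier work, and Sec.~\ref{sec:outlook} lists open questions. The longer proofs are in the appendices.

\section{Background}\label{sec:background}

Let $\omega=e^{i\pi/4}$ and $\ket{+_a}=(\ket0+\omega^a\ket1)/\sqrt2$ for $a\in\mathbb Z_8$, so that the magic state is $\ket T=\ket{+_1}$. With $S=\mathrm{diag}(1,i)$,
\begin{equation}\label{eq:rules}
\begin{gathered}
S\ket{+_a}=\ket{+_{a+2}},\qquad Z\ket{+_a}=\ket{+_{a+4}},\\
X\ket{+_a}=\omega^a\ket{+_{-a}}.
\end{gathered}
\end{equation}
Vector labels denote tensor products, as in $S^c=\bigotimes_iS^{c_i}$. The weight $\wt(P)$ of a Pauli operator is its number of non-identity factors. Logarithms are to base two.

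\subsection{Pauli-based computation}

A PBC on $N$ qubits starts from $\rho=(\ket T\bra T)^{\otimes N}$. A polynomial-time classical controller, which may toss coins, chooses each Hermitian Pauli operator $P_j$ from the earlier outcomes. On every branch, the chosen operators must be independent and commute pairwise. For fixed coins, the outcomes $\sigma_1,\dots,\sigma_r\in\{0,1\}$ therefore occur with probability
\begin{equation}\label{eq:born}
\tr[\rho\,\Pi_\sigma],\qquad \Pi_\sigma=\prod_{j=1}^r\frac{I+(-1)^{\sigma_j}P_j}{2}.
\end{equation}

The \emph{weight} of a PBC is the largest weight of any of its measurements, and $\bar w$ is the average weight along a branch. As in Ref.~\cite{PG}, the \emph{depth} is the number of measurement layers, where the operators of a layer may depend only on outcomes from earlier layers. One computation \emph{simulates} another if efficient classical processing of its record gives exactly the output distribution of the other.

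\subsection{One-way computation}\label{subsec:patterns}

The graph state $\ket{\mathcal G}$ of a graph $\mathcal G=(V,E)$ is stabilized by the operators $G_v=X_v\prod_{u:\,uv\in E}Z_u$. A \emph{pattern} of depth $d$ on $\mathcal G$ consists of a partition of $V$ into layers $\ell_1,\dots,\ell_d$ and an angle $a_v\in\mathbb Z_8$ for each vertex. Qubit $v$ is measured in the basis $\{\ket{+_{a_v+4s_v}}\}_{s_v=0,1}$, and $a_v$ is an efficiently computable function of the outcomes in earlier layers.

We require the parity of $a_v$ to be the same on all branches, and call $v$ \emph{odd} or \emph{even} accordingly. Even vertices carry Pauli measurements. The patterns considered in Ref.~\cite{PG} have only odd vertices.

The outcome string $s$ has probability
\begin{equation}\label{eq:p}
p(s)=|A_{\mathcal G}(a(s)+4s)|^2,
\end{equation}
where $A_{\mathcal G}(a)=\langle\mathcal G\ket{+_a}$, that is,
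\begin{equation}\label{eq:amp}
A_{\mathcal G}(a)=2^{-|V|}\sum_{x\in\{0,1\}^V}(-1)^{\sum_{uv\in E}x_ux_v}\,\omega^{a\cdot x}.
\end{equation}

We use the standard translation of circuits into patterns~\cite{RBB,DKP}. Consider an $n$-qubit circuit with $g$ gates from $\{H,S,CZ,T\}$. Let $t$ be its number of $T$ gates and $d_T$ the largest number of them on a directed path. The circuit is simulated by a pattern of depth at most $d_T+1$ with $O(n+g)$ vertices and edges. Exactly $t$ vertices are odd, and the first layer consists of the even ones.

Briefly, one inserts Hadamard gates so that the inputs are $\ket+$, the readouts are in the $X$ basis, and each $T$ gate stands alone between two Hadamard gates. The wire segments delimited by Hadamard gates become vertices, and the $H$ and $CZ$ gates become edges. The byproducts are Pauli operators. They affect only the readouts and the sign of the angle at each $T$ segment, which depends on outcomes in the causal past of that segment.

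\section{Pauli-based computation with constant weight}\label{sec:constant}

\subsection{Overview of the results}

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{llll}
Source & Magic qubits & Weight & Depth\\
\hline
Ref.~\cite{PG}, Theorem 1 and Corollary 2 & $t$ & $\bar w\le 3t/4+1/2$ & $t$\\
Ref.~\cite{PG}, Theorem 3 & $t$ & at most $t$ & $d$\\
Ref.~\cite{PG}, Theorem 4 & $t$ & at most $|\ell_1|+\dots+|\ell_j|$ for layer $\ell_j$ & $2d-1$\\
\hline
Theorem~\ref{thm:four} & $O(t^2/\log t)$ & at most $4$ & $d+2$\\
Theorem~\ref{thm:four} & $O\big(t^2/[w\log(2t/w)]\big)$ & at most $w$, for $4\le w\le t$ & $d+2$\\
Theorem~\ref{thm:tqubits} & $t$ & $\bar w\le 7t/16+O(\sqrt t)$ & $d$\\
Corollary~\ref{cor:half} & $t$ & $\bar w\le 3t/8+O(\sqrt t)$ & $d+\sqrt t$\\
\end{tabular}
\end{ruledtabular}
\caption{Worst-case upper bounds for simulating a depth-$d$ pattern on an arbitrary graph with $t$ odd vertices.}
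\label{tab:summary}
\end{table*}

Table~\ref{tab:summary} compares our bounds with the earlier ones. The starting point is an observation of Ref.~\cite{PG}: if all vertices are odd, vertex $v$ can be assigned one PBC measurement of weight $\deg v+1$. This does not by itself give constant weight, because the graph that remains after the Pauli measurements have been removed can be dense.

We therefore move in the opposite direction and add Pauli measurements until the graph is sparse. Each even vertex is hosted by two magic states, which costs one more unit of weight. To reach weight four, we make sure that even vertices have degree two and that all branching happens at odd vertices. The unwanted non-Clifford phases at the branching points are then cancelled using one additional layer.

\subsection{Weight four is sufficient}

The first ingredient has a short proof, which we give here.

\begin{lemma}[From patterns to PBC]\label{lem:dual}
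A depth-$d$ pattern with $n_{\rm o}$ odd and $n_{\rm e}$ even vertices is simulated by a PBC of depth at most $d+1$ on $n_{\rm o}+2n_{\rm e}$ qubits. An odd vertex $v$ contributes one measurement of weight $\deg v+1$. An even vertex $v$ contributes two measurements, of weights $2$ and $\deg v+2$.
\end{lemma}

\begin{proof}
Assign a qubit to each vertex, and a partner qubit $v'$ to each even vertex $v$. In an initial layer, measure every $Z_vZ_{v'}$, with outcome $\nu_v$. The pair is left in $(\ket{00}+i\ket{11})/\sqrt2$ if $\nu_v=0$ and in $(\ket{01}+\ket{10})/\sqrt2$ if $\nu_v=1$. The whole register is thus in the state $U\ket{+_b}\ket\nu$. Here $U$ is the product of the \textsc{cnot} gates from $v$ to $v'$, while $b_v=2-2\nu_v$ for even $v$ and $b_v=1$ for odd $v$.

Since $a_v$ and $b_v$ have the same parity, there is a $c_v\in\mathbb Z_4$ with $b_v+2c_v=a_v$. Following the layers of the pattern, measure
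\begin{equation}\label{eq:K}
K_v=\big(S^{-c_v}XS^{c_v}\big)_v\,X_{v'}\prod_{u:\,uv\in E}Z_u ,
\end{equation}
with $X_{v'}$ omitted for odd $v$, and call the outcome $s_v$. The first factor is $\pm X$ or $\pm Y$, and it is determined by earlier layers.

On any branch, $K_v$ and $Z_vZ_{v'}$ are the conjugates of $G_v$ and $Z_{v'}$ by the same unitary $US^{-c}$. The measured operators are therefore independent and commute. Their joint eigenvector is $US^{-c}Z^s\ket{\mathcal G}\ket\nu$. Given $\nu$, the probability of $s$ is $|\bra{\mathcal G}Z^sS^c\ket{+_b}|^2$, which equals $p(s)$ by Eq.~\eqref{eq:rules}.
\end{proof}

Appendix~\ref{app:four} combines this lemma with two transformations of patterns to prove the next two statements.

\begin{theorem}[Constant weight]\label{thm:four}
Let $w\ge4$. Every depth-$d$ pattern on a graph with $t$ vertices and edge set $E$ is simulated by a PBC of weight at most $w$ and depth at most $d+2$, in which each qubit takes part in at most $w$ measurements. The PBC is constructed in polynomial time. Its number of qubits can be chosen to satisfy
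\begin{equation}\label{eq:Nsparse}
N\le 4t+\frac{6|E|}{w-3}
\end{equation}
or, if $w\le t$,
\begin{equation}\label{eq:Ndense}
N=O\!\left(\frac{t^2}{w\log(2t/w)}\right).
\end{equation}
\end{theorem}

\begin{corollary}[Universality at weight four]\label{cor:circuits}
Every $n$-qubit Clifford+$T$ circuit with $g$ gates, $T$ count $t\ge2$, and $T$ depth $d_T$ is simulated by a PBC of weight at most four and depth at most $d_T+3$ on $O(\min\{n+g,\;t^2/\log t\})$ qubits.
\end{corollary}

No defining property of PBC has been relaxed. The input consists of $\ket T$ states only, and the $N$ measurements are independent and commute. Corollary~\ref{cor:circuits} thus answers the question of Ref.~\cite{PG}. Although there are more measurements than before, their total weight is $O(t^2/\log t)$, compared with the earlier bound of about $3t^2/4$.

\subsection{Weight three is not sufficient}

Define the \emph{excess} of a list of Pauli operators as
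\begin{equation}
\sum_j\max\{\wt(P_j)-3,\,0\}.
\end{equation}

\begin{theorem}[Classical simulation]\label{thm:three}
Suppose that every branch of a PBC on $N$ qubits has excess at most $\Delta$. Then its outcomes can be sampled classically, to total variation distance $\varepsilon$, in time $2^{O(\Delta)}\mathrm{poly}(N,\log\varepsilon^{-1})$ plus one run of its controller. In particular, PBCs of weight at most three can be sampled in polynomial time.
\end{theorem}

There is no restriction on the depth, on the number of measurements per qubit, or on how the supports depend on earlier outcomes. By comparison, the weight-three result of Ref.~\cite{PG} is derived for measurements of the generators of a fixed graph state. In that case the graph has degree at most two, and treewidth methods apply~\cite{MS}. General commuting operators of weight three can have arbitrary supports, as the operators $X_iX_jX_k$ show.

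The proof, in Appendix~\ref{app:three}, has two parts. First, a qubit on which only one kind of Pauli operator has acted so far can be given a classical value. The simulator keeps this value provisionally, and discards it if a later measurement acts on the qubit in a different basis. Second, commutation forces the operators on the remaining qubits to overlap heavily. Each connected component can then be ordered so that at most two logical qubits are left after every projection.

\begin{corollary}[Weight threshold]
Polynomial-size PBCs of weight at most $w$ decide, with bounded error, exactly the languages in $\mathsf{BPP}$ if $w\le3$, and exactly those in $\mathsf{BQP}$ if $w\ge4$.
\end{corollary}

This follows from Theorem~\ref{thm:three} and Corollary~\ref{cor:circuits}, since the controller alone decides $\mathsf{BPP}$ and every PBC is an efficient quantum computation.

\begin{remark}[Maximum and average weight]
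Appending idle qubits and measuring each of them in the $Z$ basis brings $\bar w$ arbitrarily close to one. When the number of qubits may vary, a threshold must therefore refer to the maximum weight or to the excess.
\end{remark}

\subsection{The price in qubits}

An unconditional lower bound on $N$ would separate classical from quantum sampling, so we restrict the compilations under consideration. Say that a PBC on $N\ge t$ qubits \emph{realizes} a $t$-vertex graph $\mathcal G$ if the following holds for some ordering of the qubits and some branch projector $\Pi_\sigma$. The operator
\begin{equation}\label{eq:realize}
\bra T^{\otimes(N-t)}\,\Pi_\sigma\,\ket T^{\otimes(N-t)}
\end{equation}
on the first $t$ qubits is a nonzero multiple of the projector onto a state that is local-Clifford equivalent to $\ket{\mathcal G}$. For patterns with only odd vertices, the depth-$d$ PBC of Ref.~\cite{PG} has this property, and so do the PBCs of this paper.

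\begin{proposition}[Optimal trade-off]\label{prop:lower}
For all large $t$ and all $4\le w\le t$, there is a $t$-vertex graph such that every PBC of weight at most $w$ that realizes it has $\Omega\big(t^2/[w\log(2t/w)]\big)$ qubits.
\end{proposition}

This matches Eq.~\eqref{eq:Ndense}. The proof is a counting argument, given in Appendix~\ref{app:lower}.

\section{Improved weights and depth without additional qubits}\label{sec:tqubits}

With $N=t$, Proposition~\ref{prop:lower} leaves only constant factors to be gained within this class. We can gain such a factor without increasing the depth.

\begin{theorem}[Simultaneous weight and depth bounds]\label{thm:tqubits}
Consider a depth-$d$ pattern on $t$ odd vertices whose layers have at most $\kappa$ vertices each. It is simulated by a PBC on $t$ qubits, with $t$ measurements and depth at most $d$, such that on every branch
\begin{equation}\label{eq:wbar}
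\bar w\le\frac{3t}{8}+\frac{\min\{\kappa,\,t/2\}}{8}+4\lceil\sqrt t\,\rceil
\end{equation}
and also $\bar w\le(5t+7)/8$. The supports of all measurements are computed in advance, in deterministic polynomial time.
\end{theorem}

Equation~\eqref{eq:wbar} is never worse than $7t/16+O(\sqrt t)$. The second bound is intended for small instances, and is below $3t/4+1/2$ for all $t\ge4$. Cutting the layers into pieces of size at most $\lceil\sqrt t\,\rceil$ adds at most $\sqrt t$ layers, which gives the following.

\begin{corollary}[Halved average weight]\label{cor:half}
Every depth-$d$ pattern on $t$ odd vertices is simulated by a PBC on $t$ qubits with depth at most $d+\sqrt t$ and $\bar w\le3t/8+5\lceil\sqrt t\,\rceil$.
\end{corollary}

The proof of the theorem is in Appendix~\ref{app:tqubits}. The origin of the constant is easiest to see for thin layers and a generic graph. The $r$th measurement can be confined to about $(t+r)/2$ qubits, as in Ref.~\cite{PG}. Multiplying it by earlier measurements clears about $r/2$ of these, and a further random multiplication clears a quarter of the remaining $t/2$. For some graphs this picture fails at individual steps. The proof shows that such steps are compensated by earlier, cheaper ones.

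\begin{remark}[Generality]\label{rem:general}
The proof covers any stabilizer resource state, with depth at most $d+1$ and $\bar w\le(3t+\kappa)/8+4\lceil\sqrt t\,\rceil$. Simulating the first layer of the pattern of Sec.~\ref{subsec:patterns} classically leaves such a state on $t$ qubits. Hence every Clifford+$T$ circuit with $t$ $T$ gates has a PBC on $t$ qubits with $\bar w\le3t/8+O(\sqrt t)$.
\end{remark}

\section{Relation to other works}\label{sec:related}

For patterns without even vertices, Lemma~\ref{lem:dual} is the depth-$d$ construction of Ref.~\cite{PG}. The general duality between the two models, and the role of the Clifford symmetry of $\ket T$ in it, are developed in Ref.~\cite{NF}. Danos and Kashefi~\cite{DK} had shown that non-Clifford phases can be moved from the measurements of a pattern into its inputs. Graphs of degree three are known to be universal resources~\cite{VMDB}, and degree reduction by vertex splitting appears in Ref.~\cite{HMP}. These facts already point to bounded weight, especially if $\ket+$ inputs are allowed. Theorem~\ref{thm:four} reaches the optimal weight with $\ket T$ inputs alone and with additive depth overhead. Its logarithmic saving uses the classical table method of Lupanov, applied to \textsc{cnot} circuits in Ref.~\cite{PMH}.

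Removing effectively classical qubits is a standard technique for commuting Hamiltonians~\cite{BV}. Aharonov and Eldar~\cite{AE} used it to show that three-local commuting qubit Hamiltonians have no topological order. For stabilizer codes, weight three forces distance at most two~\cite{Wang,Wei}, and Ref.~\cite{Wang} explains this by noting that each further check brings in at most one new qubit. Lemma~\ref{lem:evaluate} below rests on the same mechanism. These works concern a fixed family of operators, as does the simulation of two-local commuting circuits in Ref.~\cite{NV}. Likewise, Ref.~\cite{NF} removes qubits that are only ever acted on by $Z$. In Theorem~\ref{thm:three}, one cannot know in advance which qubits will remain classical. Our way of updating a provisional sample is similar in spirit to gate-by-gate sampling~\cite{BGL}.

The schedule behind Theorem~\ref{thm:tqubits} is the layered order of Ref.~\cite{PG}, with each layer of computational measurements merged with the following layer of gadget measurements. Multiplication by earlier measurements also underlies the greedy algorithm of Ref.~\cite{PG}, whose authors asked for a method with performance guarantees. We obtain one from information sets~\cite{Prange}, averaging, and an amortized analysis. Finding generators of exactly minimum weight is $\mathsf{NP}$-hard for general stabilizer groups~\cite{Wei}.

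\section{Discussion and outlook}\label{sec:outlook}

Commuting Pauli measurements on magic states can be simulated classically up to weight three and are universal from weight four on. Without commutativity, weight two is already universal~\cite{PG}. Unless $\mathsf{BPP}=\mathsf{BQP}$, commutativity thus costs exactly two units of weight.

Two questions remain open. The first is the best constant on $t$ qubits. There are arbitrarily large graph states whose non-identity stabilizers all have weight at least $0.189t$~\cite{JMP}. For $t$-qubit PBCs that realize the graph, the optimal constant therefore lies between $0.189$ and $3/8$. The second is whether constant weight is possible with $O(t)$ qubits for every circuit of $T$ count $t$. By Proposition~\ref{prop:lower}, this would need a compilation that reproduces the output statistics without realizing the resource state.

Our results are analytic worst-case guarantees. We have not compared them numerically with the compilers of Refs.~\cite{PG,NF}, which may do better on particular circuits.

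\appendix

\section{Proofs of Theorem~\ref{thm:four} and Corollary~\ref{cor:circuits}}\label{app:four}

Both transformations below replace a pattern on $\mathcal G$ by a pattern on a graph $\mathcal H$ with $2M$ more vertices. The new pattern has angles $\alpha$ and outcomes $o$, and $s$ is decoded from $o$ by a surjective $\F$-linear map. In both cases we show that
\begin{equation}\label{eq:criterion}
A_{\mathcal H}(\alpha+4o)=\phi\,2^{-M}A_{\mathcal G}(a+4s),
\end{equation}
where $\phi$ is a phase that does not depend on $a$. Each $s$ has $4^M$ preimages, so by Eq.~\eqref{eq:p} the new pattern simulates the old one.

\begin{lemma}[Splitting vertices]\label{lem:split}
Let $w\ge4$. A depth-$d$ pattern on $\mathcal G=(V,E)$ is simulated by a pattern of depth at most $d+1$ whose odd vertices have degree at most $w-1$, whose even vertices have degree two, and for which
\[
n_{\rm o}+2n_{\rm e}\le4|V|+6|E|/(w-3).
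\]
\end{lemma}

\begin{proof}
Let $k_v$ be the least positive integer that is at least $\deg v/(w-3)$ and has the parity of $a_v$. Then $k_v\le\deg v/(w-3)+2$. Replace $v$ by $k_v$ odd \emph{copies} $v_1,\dots,v_{k_v}$. For each $j<k_v$, add an even \emph{link} vertex adjacent to $v_j$ and $v_{j+1}$. Replace each edge $uv$ by one edge $u_iv_j$, so that no copy receives more than $w-3$ such edges. The degree bounds hold. There are $M=\sum_v(k_v-1)$ links, and $n_{\rm o}+2n_{\rm e}=\sum_v(3k_v-2)$ obeys the stated bound.

Measure all links at angle $0$ in a new first layer. Let $e(v_j)\in\{0,1\}$ be the parity of the outcomes of the links between $v_1$ and $v_j$, so that $e(v_1)=0$. Measure all copies of $v$ in the layer of $v$, at the angles
\begin{equation}\label{eq:angles}
\alpha_{v_j}=1\ \ (j\ge2),\qquad
\alpha_{v_1}=a_v-\sum_{j\ge2}(-1)^{e(v_j)}.
\end{equation}
The angle $\alpha_{v_1}$ is odd because $a_v\equiv k_v\pmod2$. Decode
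\begin{equation}\label{eq:decode}
s_v=\sum_j\Big(o_{v_j}+\sum_{u_i\sim v_j}e(u_i)\Big)\bmod2,
\end{equation}
where the inner sum runs over the copies adjacent to $v_j$. This map is linear, and it is surjective because $o_{v_1}$ enters $s_v$ only. The bit $s_v$ is known once the layer of $v$ is complete, so each $a_v$ can be evaluated on the decoded outcomes in time.

Now apply Eq.~\eqref{eq:amp} to $\mathcal H$. A link between $v_j$ and $v_{j+1}$ with outcome $o$ contributes the factor
\[
\sum_{y\in\{0,1\}}(-1)^{y(x_{v_j}+x_{v_{j+1}}+o)}.
\]
Together, the links give a factor $2^M$ and impose $x_{v_j}=x_v\oplus e(v_j)$, where $x_v:=x_{v_1}$.

Since $x\oplus e=e+(-1)^ex$, the copies of $v$ contribute a constant phase times $\omega^{\beta_vx_v}$, where, modulo $8$,
\[
\beta_v=\sum_j(-1)^{e(v_j)}(\alpha_{v_j}+4o_{v_j})=a_v+4\sum_jo_{v_j}.
\]
The constant phase does not involve $a_v$, because $e(v_1)=0$. An edge $u_iv_j$ contributes a constant sign times
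\[
(-1)^{x_ux_v+e(u_i)x_v+e(v_j)x_u}.
\]
Collecting these factors gives Eq.~\eqref{eq:criterion}, with $s$ as in Eq.~\eqref{eq:decode}.
\end{proof}

\begin{lemma}[Removing edges]\label{lem:table}
Let $1\le b\le t$. A depth-$d$ pattern on $t$ vertices is simulated by a depth-$d$ pattern with at most $t+2^{b+1}\lceil t/b\rceil$ vertices and at most $\lceil t/b\rceil\,[t+(b+1)2^b]$ edges.
\end{lemma}

\begin{proof}
Order the vertices and divide them into $\lceil t/b\rceil$ blocks of size at most $b$. Let $M\le2^b\lceil t/b\rceil$ be the number of nonempty sets $J$ that lie within a block. For each such $J$, add two even vertices $y_J$ and $z_J$, both measured at angle $0$ in the first layer. Join $z_J$ to $y_J$ and to every vertex of $J$.

Delete the original edges. For each original vertex $v$ and block $B$, put $J(v,B)=\{u\in B:u<v,\ uv\in E\}$. If this set is nonempty, join $v$ to $y_{J(v,B)}$. The size bounds follow. Decode
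\[
s_v=o_v+\sum_{J:\,y_J\sim v}o_{z_J}+\sum_{J\ni v}o_{y_J}\bmod2,
\]
and measure $v$ in its original layer at the angle $a_v(s)$. No layer is added, because the first-layer angles are constants and all new outcomes are known after the first layer.

In Eq.~\eqref{eq:amp}, the sum over $x_{z_J}$ gives a factor $2$ and imposes $x_{y_J}=o_{z_J}+\sum_{u\in J}x_u\bmod2$. The edges $vy_J$ then produce each term $x_ux_v$ with $uv\in E$ exactly once, together with the terms $o_{z_J}x_v$. The factor $(-1)^{o_{y_J}x_{y_J}}$ produces a constant sign and the terms $o_{y_J}x_u$ for $u\in J$. This is Eq.~\eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Apply Lemma~\ref{lem:split} and then Lemma~\ref{lem:dual}. The depth is at most $d+2$, and Eq.~\eqref{eq:Nsparse} holds. A copy gives a measurement of weight at most $w$, and a link gives measurements of weights two and four. By Eq.~\eqref{eq:K}, the qubit of a copy takes part in at most $w$ measurements, that of a link in four, and its partner in two.

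For Eq.~\eqref{eq:Ndense}, first apply Lemma~\ref{lem:table} with $b=\lceil\frac12\log(2t/w)\rceil$. The resulting graph has $O(t\sqrt{t/w})$ vertices and $O(t^2/b+t\sqrt{t/w})$ edges. Since $w-3\ge w/4$, Eq.~\eqref{eq:Nsparse} applied to this graph gives
\[
N=O\big(t\sqrt{t/w}+t^2/(wb)\big).
\]
The first term is absorbed by the second, because $\sqrt z=O(z/\log2z)$ for $z\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuits}]
Equation~\eqref{eq:Nsparse}, applied to the pattern of Sec.~\ref{subsec:patterns}, gives $O(n+g)$ qubits.

For the other bound, simulate the first layer of that pattern classically~\cite{AG}. This leaves a known stabilizer state on $t$ qubits, to be measured at odd angles $a_i$ in $d_T$ layers. Any stabilizer state can be written efficiently as $H^hS^c\ket{\mathcal G}$ with $h\in\{0,1\}^t$ and $c\in\mathbb Z_4^t$~\cite{VDD}. If $h_i=0$, measure vertex $i$ of $\mathcal G$ at the angle $a_i-2c_i$. If $h_i=1$, attach a new vertex to $i$, and measure $i$ at the angle $-2c_i$ in a new first layer, with outcome $o_i$. This moves the qubit to the new vertex and applies $X^{o_i}HS^{c_i}$ to it, so we measure the new vertex at the angle $(-1)^{o_i}a_i$. The resulting pattern has at most $2t$ vertices and depth at most $d_T+1$, and Theorem~\ref{thm:four} applies.
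\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{app:three}

The proof uses only that $\rho=\bigotimes_i\rho_i$ is a product state. Let $\mathcal L$ be a list of commuting Pauli operators. Call a qubit \emph{one-sided} if exactly one of the letters $X,Y,Z$ appears on it in $\mathcal L$, and \emph{two-sided} if at least two appear. Let $\mathcal C(\mathcal L)$ contain, for each one-sided qubit, the single-qubit operator given by its letter. All operators in $\mathcal L$ and $\mathcal C(\mathcal L)$ commute. For outcomes $\sigma$ of $\mathcal L$ and $y$ of $\mathcal C(\mathcal L)$, let $\Pi_\sigma$ and $\Lambda_y$ be the corresponding projectors.

\begin{lemma}[Joint probabilities]\label{lem:evaluate}
If $\mathcal L$ has at most $N$ elements and excess at most $\Delta$, then $\tr[\rho\,\Pi_\sigma\Lambda_y]$ can be computed exactly in time $2^{O(\Delta)}\mathrm{poly}(N)$.
\end{lemma}

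\begin{proof}
\emph{Removing one-sided qubits.} On the range of $\Lambda_y$, every letter on a one-sided qubit acts as a known sign. Each $(-1)^{\sigma_j}P_j$ therefore reduces to a signed Pauli operator $g_j$ on the two-sided qubits. The $g_j$ commute, and their weights are no larger than before. We have
\begin{equation}\label{eq:factor}
\tr[\rho\,\Pi_\sigma\Lambda_y]=\tr[\rho\Lambda_y]\,
\tr\Big[\rho\prod_j\frac{I+g_j}{2}\Big].
\end{equation}
The first factor is a product of single-qubit probabilities. If some $g_j=-I$, the answer is zero. Operators $g_j=I$ are dropped.

\emph{Components.} Call two of the $g_j$ adjacent if they have different non-identity letters on some qubit. Because they commute, this happens on an even number of qubits. Adjacent operators thus share at least two qubits. The operators acting on a given two-sided qubit are connected to one another: those with different letters are adjacent, and those with the same letter have a common neighbor. Different connected components hence have disjoint supports, and the last trace in Eq.~\eqref{eq:factor} factorizes over them.

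Order one component as $g_1,\dots,g_m$, so that each $g_j$ with $j>1$ is adjacent to an earlier operator. Let $n_j$ be the number of qubits on which $g_1,\dots,g_j$ act, and let $r_j$ be their rank, ignoring signs. Then $n_1-r_1=\wt(g_1)-1$. For $j>1$, the operator $g_j$ brings in at most $\wt(g_j)-2$ new qubits. If it brings in any, it is independent of its predecessors. So $n_j-r_j$ grows by at most $\max\{\wt(g_j)-3,0\}$, and
\begin{equation}\label{eq:live}
n_j-r_j\le2+\Delta\quad\text{for all }j.
\end{equation}

\emph{Evaluation.} Let $\rho^{(j)}$ be the input state of these $n_j$ qubits, and let $Q_j=\prod_{i\le j}(I+g_i)/2$. We maintain the tableau of a Clifford unitary $C$ and an explicit matrix $\tau$ on $n_j-r_j$ qubits. The operators $CZ_1C^\dagger,\dots,CZ_{r_j}C^\dagger$ generate $\langle g_1,\dots,g_j\rangle$, and
\[
Q_j\rho^{(j)}Q_j=C\big[(\ket0\bra0)^{\otimes r_j}\otimes\tau\big]C^\dagger .
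\]
We start with no qubits and $\tau=1$.

To process $g_{j+1}$, tensor the input states of its new qubits onto $\tau$ and extend $C$ by the identity. The operator $C^\dagger g_{j+1}C$ commutes with $Z_1,\dots,Z_{r_j}$. It therefore equals $Z^u\otimes g'$, with $g'$ a signed Pauli operator on the qubits of $\tau$. If $g'=I$, nothing changes. If $g'=-I$, the answer is zero. Otherwise, choose a Clifford unitary $D$ on the qubits of $\tau$ such that $D^\dagger g'D$ is $Z$ on the first of them. Replace $C$ by $CD$ and $\tau$ by $\bra0D^\dagger\tau D\ket0$. This restores both properties.

At the end, the component contributes $\tr\tau$. By Eq.~\eqref{eq:live}, $\tau$ never acts on more than $3+\Delta$ qubits. Its entries lie in $\mathbb Z[\omega,\frac12]$ and have polynomially many bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Draw and fix the coins of the controller. Write $\mathcal C_r=\mathcal C(P_1,\dots,P_r)$. The simulator maintains the following invariant. After $r$ steps, it holds outcomes $\sigma=(\sigma_1,\dots,\sigma_r)$ and values $y$ for $\mathcal C_r$, with joint probability $\tr[\rho\,\Pi_\sigma\Lambda_y]$. This is trivial for $r=0$.

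At the next step, the controller computes $P_{r+1}$ from $\sigma$ alone. Keep the values $y'$ of the operators in $\mathcal C_r\cap\mathcal C_{r+1}$ and discard the others. Which values are discarded depends on $\sigma$ but not on $y$. Summing over them shows that $(\sigma,y')$ has probability $\tr[\rho\,\Pi_\sigma\Lambda_{y'}]$.

The operators in $\mathcal C_{r+1}\setminus\mathcal C_r$ sit on qubits that $P_{r+1}$ touches for the first time, so there are at most $3+\Delta$ of them. Let $y''$ denote their values. Use Lemma~\ref{lem:evaluate} to compute
\[
\tr[\rho\,\Pi_{(\sigma,\sigma_{r+1})}\Lambda_{(y',y'')}]
\]
for each of the at most $2^{4+\Delta}$ choices of $(\sigma_{r+1},y'')$. All the projectors involved commute, so these numbers are nonnegative, and their sum is $\tr[\rho\,\Pi_\sigma\Lambda_{y'}]$. Drawing $(\sigma_{r+1},y'')$ in proportion to them restores the invariant.

When the controller halts, discard $y$. The record $\sigma$ then has the probability in Eq.~\eqref{eq:born}. There are at most $N$ draws, and making each of them accurate to $\varepsilon/N$ gives the theorem.
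\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Since $w\le N$, there are at most $2(3eN/w)^w$ signed Pauli operators of weight at most $w$ on $N$ qubits. A branch projector is specified by $N$ of them, padding with $I$ if necessary. Through Eq.~\eqref{eq:realize}, it accounts for at most $24^t$ labeled graphs, because there are $24^t$ local Clifford operations and a graph state determines its graph. Adding idle qubits preserves realization. If every $t$-vertex graph can be realized with at most $N$ qubits, it follows that
\[
N\big[1+w\log(3eN/w)\big]\ge\binom t2-t\log24 .
\]
If $N>t^2/w$, the claimed bound already holds. Otherwise $\log(3eN/w)=O(\log(2t/w))$, and the inequality gives the claim.\hfill$\square$

We also check that the PBC of Theorem~\ref{thm:four} realizes $\mathcal G$ when all vertices of $\mathcal G$ are odd. Fix a branch, whose projector has rank one, and list the qubits of the copies $v_1$, $v\in V$, first. Replacing their inputs by $\ket{+_{1+\theta_v}}$ adds $\theta_v$ to $\alpha_{v_1}$. By Eq.~\eqref{eq:criterion}, the amplitude of the branch is then a nonzero constant, independent of $\theta$, times $A_{\mathcal G}(a+4s+\theta)$. These inputs span the $t$-qubit space. Hence the operator in Eq.~\eqref{eq:realize} is proportional to the projector onto $S^{-c}\ket{\mathcal G}$, where $2c_v=a_v+4s_v-1$.

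\section{Proof of Theorem~\ref{thm:tqubits}}\label{app:tqubits}

Ignoring signs, we identify a Pauli operator with a vector $v\in(\F^2)^t$. Its component on qubit $i$ is $\pi_iv=(x_i,z_i)$. For a subspace $W$, the mean weight of its elements is
\begin{equation}
\mu(W)=\sum_{i=1}^t\big(1-2^{-\dim\pi_iW}\big).
\end{equation}
Each qubit contributes $0$, $1/2$, or $3/4$, and $\mu$ is monotone under inclusion.

\subsection{Light bases for a chain of subspaces}

\begin{lemma}[Averaging]\label{lem:average}
Let $Y_j$ be the span of $y_1,\dots,y_j\in(\F^2)^t$, for $0\le j\le n$. One can find $v_j\in y_j+Y_{j-1}$ in deterministic polynomial time such that
\[
\sum_{j=1}^n\wt(v_j)\le\sum_{j=1}^n\mu(Y_j)+\frac{3t}4 .
\]
\end{lemma}

\begin{proof}
Draw $v_j$ uniformly from $y_j+Y_{j-1}$. If $\pi_iY_j=\pi_iY_{j-1}$, then $\pi_iv_j$ is uniform on $\pi_iY_j$. In that case, qubit $i$ contributes equally to the expected weight and to $\mu(Y_j)$. Otherwise $\dim\pi_iY_j$ has just risen to $1$ or to $2$, and the qubit contributes $1/2$ or $1/4$ more, respectively. Each of these events happens at most once per qubit, so the bound holds in expectation.

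The mean weight of an affine subspace can be computed qubit by qubit. We can therefore fix the coefficients of $v_j$ one at a time without increasing the conditional expectation.
\end{proof}

\begin{lemma}[Amortized reduction]\label{lem:amortized}
Let $0=V_0\subset V_1\subset\dots\subset V_t\subseteq(\F^2)^t$ with $\dim V_r=r$, and let $\lambda=\lceil\sqrt t\,\rceil$. One can find $v_r\in V_r\setminus V_{r-1}$ in deterministic polynomial time such that
\[
\sum_{r=1}^t\wt(v_r)\le\sum_{r=1}^t\Big[\mu(V_r)-\frac{3r}8\Big]+4\lambda t .
\]
\end{lemma}

\begin{proof}
\emph{Up and down steps.} We construct sets of qubits $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_t$. Let $W_r$ be the subspace of $V_r$ that vanishes on $F_r$. We maintain two properties:
\begin{enumerate}
\item[(i)] $V_r$ projects onto all of $(\F^2)^{F_r}$.
\item[(ii)] $\dim\pi_iW_r\le1$ for every qubit $i$.
\end{enumerate}
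At step $r$, use (i) for $V_{r-1}$ to pick $y_r\in V_r\setminus V_{r-1}$ that vanishes on $F_{r-1}$. The subspace of $V_r$ that vanishes on $F_{r-1}$ is then $W'=W_{r-1}+\langle y_r\rangle$.

If $W'$ satisfies (ii), set $F_r=F_{r-1}$, so that $W_r=W'$. We call this an \emph{up} step. Otherwise, choose $i$ with $\dim\pi_iW'=2$ and set $F_r=F_{r-1}\cup\{i\}$, which preserves (i). In this case $\dim\pi_iW_{r-1}=1$ and $\pi_iy_r\notin\pi_iW_{r-1}$. Thus $W_r$ is a hyperplane of $W_{r-1}$, and (ii) is preserved as well. We call this a \emph{down} step.

The height $h_r=\dim W_r=r-2|F_r|$ starts at zero, stays nonnegative, and moves by $\pm1$. Each down step from $h+1$ to $h$ can be matched with a distinct earlier up step to $h+1$. Therefore
\begin{equation}\label{eq:walk}
\sum_{r\text{ down}}h_r\le\sum_{r\text{ up}}h_r .
\end{equation}

\emph{Windows.} Divide the steps into at most $\lambda$ consecutive windows of length at most $\lambda$. Consider a window $j<r\le j'$, and let $W^*=W_j\cap\dots\cap W_{j'}$. Each step lowers the dimension of the running intersection by at most one, so $\dim W^*\ge h_j-\lambda$.

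By (ii), each $\pi_i$ has rank at most one on $W^*$. Hence there is a set $B$ of $\dim W^*$ qubits such that each $\pi_iW^*$ with $i\in B$ is a line and $W^*\to\bigoplus_{i\in B}\pi_iW^*$ is bijective. The set $B$ is disjoint from $F_j$. For $i\in B$, fix a line $C_i\subset\F^2$ different from $\pi_iW^*$. Add an element of $W^*\subseteq V_j$ to each $y_r$ of the window, so that $\pi_iy_r\in C_i$ for all $i\in B$. The modified $y_r$ still lies in $V_r\setminus V_{r-1}$ and vanishes on $F_j$.

At an up step, the modified $y_r$ also lies in $W_r$. For $i\in B$, property (ii) gives $\pi_iW_r=\pi_iW^*$, so $\pi_iy_r\in\pi_iW^*\cap C_i=0$.

Let $Y_\uparrow,Y_\downarrow\subseteq V_{j'}$ be the spans of the up and down vectors of the window. A qubit of $F_j$ contributes $3/4$ to $\mu(V_{j'})$ and nothing to either span. A qubit $i\in B$ contributes at least $1/2$ to $\mu(V_{j'})$ and nothing to $\mu(Y_\uparrow)$. Moreover, $\pi_iY_\downarrow$ is a proper subspace of $\pi_iV_{j'}$, so $i$ contributes at least $1/4$ less to $\mu(Y_\downarrow)$ than to $\mu(V_{j'})$. Thus
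\begin{align*}
\mu(Y_\uparrow)&\le\mu(V_{j'})-\tfrac34|F_j|-\tfrac12|B|,\\
\mu(Y_\downarrow)&\le\mu(V_{j'})-\tfrac34|F_j|-\tfrac14|B|.
\end{align*}
Substitute $|F_j|=(j-h_j)/2$ and $|B|\ge h_j-\lambda$. For $r$ in the window, we have $j\ge r-\lambda$ and $|h_r-h_j|\le\lambda$. This gives
\begin{equation}\label{eq:updown}
\begin{split}
\mu(Y_\uparrow)&\le\mu(V_{j'})-\tfrac38r-\tfrac18h_r+\lambda,\\
\mu(Y_\downarrow)&\le\mu(V_{j'})-\tfrac38r+\tfrac18h_r+\lambda.
\end{split}
\end{equation}

\emph{Summation.} In each window, apply Lemma~\ref{lem:average} separately to the up vectors and to the down vectors. Only earlier vectors are added to $y_r$, so $v_r\in V_r\setminus V_{r-1}$. The total weight is at most the sum over $r$ of the relevant line of Eq.~\eqref{eq:updown}, plus $3t/2$ per window.

By Eq.~\eqref{eq:walk}, the terms in $h_r$ have a nonpositive sum. Replacing $\mu(V_{j'})$ by $\mu(V_r)$ costs at most $\lambda[\mu(V_{j'})-\mu(V_j)]$ per window, which telescopes to at most $3\lambda t/4$. The error terms add up to at most $(1+\frac34+\frac32)\lambda t\le4\lambda t$. Every step of the construction is linear algebra over $\F$.
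\end{proof}

\subsection{The protocol}

Let the resource be any $t$-qubit stabilizer state $\ket{\mathcal R}$, so that $p(s)=|\langle\mathcal R\ket{+_{a(s)+4s}}|^2$. Let $L\subset(\F^2)^t$ be its $t$-dimensional stabilizer space, and let $g_v$ be the signed stabilizer labeled by $v\in L$. Order the $2t$ binary coordinates in blocks,
\begin{equation}\label{eq:order}
z(\ell_1)\prec x(\ell_1)\prec z(\ell_2)\prec\dots\prec z(\ell_d)\prec x(\ell_d).
\end{equation}
Let $L_k$ be the subspace of $L$ supported on the first $k$ coordinates. Its dimension increases, by one each time, at $t$ \emph{pivot} positions $k_1<\dots<k_t$. Put $V_r=L_{k_r}$ and choose any $v_r\in V_r\setminus V_{r-1}$. The last nonzero coordinate of $v_r$ is at position $k_r$.

The protocol fills in a string $\xi\in\F^{2t}$ in the order~\eqref{eq:order}. We call its bit at coordinate $z_i$ $m_i$, and its bit at coordinate $x_i$ $s_i$. Since $a_i$ is odd, we can define $c_i\in\mathbb Z_4$ by
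\begin{equation}\label{eq:c}
1+2c_i=(-1)^{m_i}a_i(s)\bmod8 .
\end{equation}
At a position that is not a pivot, the bit is a fair coin toss. At the pivot $k_r$, we measure
\[
P_r=S^{-c}g_{v_r}S^c
\]
on the magic register, obtain $\sigma_r$, and choose the bit so that $v_r\cdot\xi=\sigma_r$. The output is $s$. On every branch, the $P_r$ are independent and commute, and $P_r$ has the same support as $v_r$.

\emph{Depth.} The operator $P_r$ depends on $c_i$ only if the coordinate $x_i$ of $v_r$ is nonzero. Suppose that $k_r$ lies in $x(\ell_j)$ or in $z(\ell_{j+1})$. Then every such $i$ belongs to $\ell_1\cup\dots\cup\ell_j$. By Eq.~\eqref{eq:c}, these $c_i$ are determined by the bits that precede the block $x(\ell_j)$. All measurements for these two blocks can thus be made in one layer, after which the bits of both blocks are filled in. This gives $d$ layers, plus one for any pivots in $z(\ell_1)$. A graph state has no such pivots, because each of its non-identity stabilizers has a nonzero $x$ part.

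\emph{Correctness.} The string $\xi$ is produced exactly when the $t$ coins agree with it and $\sigma_r=v_r\cdot\xi$ for all $r$. The state $X^mZ^s\ket{\mathcal R}$ is an eigenvector of $g_v$ with eigenvalue $(-1)^{v\cdot\xi}$. The branch projector is therefore the projector onto $S^{-c}X^mZ^s\ket{\mathcal R}$. By Eqs.~\eqref{eq:rules} and~\eqref{eq:c},
\[
\Pr[\xi]=2^{-t}\big|\bra{\mathcal R}Z^sX^mS^c\ket T^{\otimes t}\big|^2=2^{-t}p(s).
\]
Summing over $m$ gives $p(s)$.

\emph{Weights.} Among the first $k_r$ coordinates, suppose that $q_r$ qubits have both of their coordinates and $f_r$ qubits have only their $z$ coordinate. Then $k_r=2q_r+f_r$ and $f_r\le\kappa$. Only $t$ positions are not pivots, so $k_r\le t+r$. Hence
\begin{equation}\label{eq:mu}
\mu(V_r)\le\frac{3q_r}4+\frac{f_r}2\le\frac{3(t+r)}8+\frac{f_r}8 .
\end{equation}
Choosing the $v_r$ by Lemma~\ref{lem:amortized} gives
\begin{equation}\label{eq:final}
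\bar w\le\frac{3t}8+\frac1{8t}\sum_{r=1}^tf_r+4\lceil\sqrt t\,\rceil .
\end{equation}
With $f_r\le\kappa$, this proves Remark~\ref{rem:general}.

For a graph state, an element of $L$ is determined by its $x$ part. Thus $r\le q_r$, and $f_r\le t-q_r\le t-r$. The mean of the $f_r$ is then at most $\min\{\kappa,t/2\}$, and Eq.~\eqref{eq:final} gives Eq.~\eqref{eq:wbar}.

Equation~\eqref{eq:mu} also gives $\mu(V_r)\le t/2+r/4$. Applying Lemma~\ref{lem:average} directly to the whole chain therefore yields
\[
\bar w\le\frac t2+\frac{t+1}8+\frac34=\frac{5t+7}8 .
\]
The lighter of the two bases satisfies both bounds.\hfill$\square$

\end{document}
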